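\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ee}{\mathbf{e}}

\title{The classification of planar monomials\\ for a set of degrees of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from the degree bound of Beierle and Beyne, we prove that for every prime $p>5$ the Dembowski-Ostrom conjecture for monomials holds over $\F_{p^n}$ for a set of degrees $n$ of positive density. More precisely, there is a constant $c=c(p)$ such that, if $n$ is divisible by $2^c$ and by no odd prime less than $c$, then every planar monomial over $\F_{p^n}$ is of the form $X^{p^i+p^j}$. The only infinite family of degrees for which this classification was available in the literature is that of the powers of two. No assumption is made on the size or the algebraic degree of the exponent.
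\end{abstract}

\section{Introduction}
Let $p$ be an odd prime, $n$ a positive integer and $q=p^n$. A function $F\colon\F_q\to\F_q$ is \emph{planar} if $x\mapsto F(x+\alpha)-F(x)$ is a bijection for every $\alpha$ in $\F_q^\times$. Dembowski and Ostrom~\cite{DO} introduced these functions to describe projective planes with a large collineation group, and asked whether all of them are quadratic over $\F_p$. Coulter and Matthews~\cite{CM} found monomials that give a negative answer for $p=3$. They also showed that $X^{p^i+p^j}$ is planar precisely when $n/\gcd(j-i,n)$ is odd. For larger $p$, the monomial case of the question is the following conjecture.

\begin{conjecture}\label{con:do}
For $p>3$, every planar monomial $X^d$ over $\F_q$ satisfies $d\equiv p^i+p^j\pmod{q-1}$ for some $i$ and $j$.
\end{conjecture}

Planar monomials were classified for $n=1$ by Johnson~\cite{Johnson}, for $n=2$ by Coulter~\cite{Coulter}, for $n=4$ by Coulter and Lazebnik~\cite{CL}, and for $n=3$ by Bergman, Coulter and Villa~\cite{BCV}. Small fields were searched by computer in~\cite{BF}, and Zieve~\cite{Zieve} treated all exponents with $(d-1)^4\le q$. Beierle and Beyne~\cite{BB} derived a degree bound for planar functions from Stickelberger's theorem, and used it to prove Conjecture~\ref{con:do} for $p>5$ and $n$ a power of two. To our knowledge, the literature contains no further infinite family of degrees (see also the recent account in~\cite{Pal}). For a fixed $p$, these results cover $O(\log x)$ of the degrees $n\le x$.

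\paragraph{Our Results.}
We prove the conjecture for a positive proportion of all degrees, in every characteristic $p>5$.

\begin{theorem}\label{thm:main}
For every prime $p>5$ there is an integer $c$ with the following property. If $n$ is divisible by $2^c$ and by no odd prime less than $c$, then $X^d$ is planar over $\F_{p^n}$ if and only if $d\equiv p^i+p^j\pmod{p^n-1}$ with $n/\gcd(j-i,n)$ odd.
\end{theorem}

These degrees form a union of arithmetic progressions. They include $n=2^c\ell$ for every prime $\ell\ge c$. For such $n$, the subfields on which the classification was known have bounded size, and so they determine only a bounded number of the digits of $d$.

The degree bound says that multiplication by a planar exponent changes the sum of the base-$p$ digits of a residue by at most $n(p-1)/2$. In~\cite{BB}, residues that violate this inequality are written down explicitly. We mostly construct them at random. Section~\ref{sec:relation} shows that $d$ satisfies a congruence $Bd\equiv A$ in which $A$ and $B$ are signed sums of boundedly many powers of $p$. Along a sequence of counterexamples, $d$ then becomes a rational function in several variables. Section~\ref{sec:limit} turns the degree bound into restrictions on its zeros and poles, and Section~\ref{sec:class} determines the function.

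\begin{remark}
Theorem~\ref{thm:main} does not settle Conjecture~\ref{con:do} in full. The proof uses compactness and gives no value for $c$. The remaining cases are discussed in Section~\ref{sec:open}.
\end{remark}

\begin{remark}
For a fixed exponent and varying $n$, digit-sum inequalities of this kind are criteria for finite monodromy, see~\cite{KT,GR}. In our setting, the exponent varies with $n$. The principle behind Section~\ref{sec:limit}, that sawtooth functions cancel only in opposite pairs, is familiar from the terminal lemma of toric geometry~\cite{MS}.
\end{remark}

\section{Digit Sums and the Limit Ring}
From now on, $p>5$ is fixed and implied constants may depend on it. We write $\ee(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\ZZ$.

\subsection{Digit Sums modulo $q-1$}
Let $N=q-1$ and $\cZ=\ZZ/N\ZZ$. Let $G=\langle T\rangle$ be cyclic of order $n$, and map $\ZZ[G]$ onto $\cZ$ by $T\mapsto p$. For $A$ in $\ZZ[G]$, let $|A|$ be the sum of the absolute values of its coefficients. The \emph{weight} $w(x)$ of $x$ in $\cZ$ is the minimum of $|A|$ over the preimages $A$ of $x$. The minimum over the preimages with non-negative coefficients is the digit sum $s(x)$ of the least non-negative residue of $x$. Both functions are subadditive and submultiplicative.

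For $g$ in $G$, put $\xi_g(x)=gx/N\in\RR/\ZZ$. With $\psi(t)=(p-1)(\{t\}-1/2)$, we have
\[
\Phi(x):=s(x)-\frac{n(p-1)}2=\sum_{g\in G}\psi(\xi_g(x)).
\]

\begin{lemma}\label{lem:weight}
For all $x$ in $\cZ$, we have $w(x)\ll\sum_g\|\xi_g(x)\|^2\le\sum_g\|\xi_g(x)\|\ll w(x)$.
\end{lemma}
\begin{proof}
The last estimate follows by summing a geometric series for each term of a preimage. For the first, represent $p^ix/N$ by $\theta_i\in(-1/2,1/2]$. The integers $a_i=p\theta_i-\theta_{i+1}$ satisfy $|a_i|\le p$ and $\sum_{i<n}a_ip^{n-1-i}\equiv x$, and $a_i=0$ unless $|\theta_i|\ge1/(2p)$.
\end{proof}

If $X^d$ is planar over $\F_q$, then it is planar over every subfield and $\gcd(d,N)=2$, see~\cite{CM}. Our only other input on planar functions is the following.

\begin{theorem}[{Beierle and Beyne~\cite[Sections 2 and 4]{BB}}]\label{thm:BB}
Let $X^d$ be planar over $\F_q$, with $p>5$.
\begin{enumerate}[(i)]
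\item For all $x$ in $\cZ$, we have $|s(dx)-s(x)|\le n(p-1)/2$.
\item If $n\ge4$ is even and $d\equiv2p^j\pmod{p^{n/2}-1}$, then $d\equiv2p^i\pmod N$ for some $i$.
\item If $n$ is a power of two, then $d\equiv2p^i\pmod N$ for some $i$.
\end{enumerate}
\end{theorem}

Part (i) is their degree bound for monomials, applied to the exponents $x$ and $N-x$. We use it through the two submodules
\[
M_+=\{(dy,y)\mid y\in\cZ\}\quad\text{and}\quad M_-=\{(x,dx)\mid x\in\cZ\}
\]
of $\cZ^2$. For $M=M_+$ as well as for $M=M_-$, it states that
\begin{equation}\label{eq:bound}
\Phi(x)\le s(y)\quad\text{for all }(x,y)\in M.
\end{equation}

\subsection{The Limit Ring}
Consider a sequence of planar monomials $X^d$ over fields of degree $n=2^km$, with $m$ odd. We call the sequence \emph{admissible} if $k\to\infty$, every fixed prime divides only finitely many of the $m$, and
\begin{equation}\label{eq:normal}
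d\equiv2\pmod{Q-1},\quad\text{where }Q=p^{2^k}.
\end{equation}
By Theorem~\ref{thm:BB}(iii), the last condition is achieved by multiplying $d$ by a power of $p$.

We fix an admissible sequence and take its ultraproduct along a non-principal ultrafilter, keeping the symbols $n$, $N$, $d$, $\cZ$ and $M_\pm$. A quantity is \emph{finite} if it is bounded along the ultrafilter, and it is $o(n)$ if its quotient by $n$ tends to zero. Integers are finite unless the context says otherwise.

Let $\Gamma$ be the ultraproduct of the groups $G$, and $\Gamma_1$ that of their subgroups of order $m$. The group $\Gamma_1$ is a uniquely divisible direct factor of $\Gamma$. The torsion subgroup $\Delta$ of $\Gamma$ is the union of cyclic groups $\Delta_j=\langle\delta_j\rangle$ of order $2^j$. Let $\Gamma_0$ be the group of elements that have a positive power in $\langle T\rangle\cong\ZZ$. The \emph{limit ring} is
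\[
R=\ZZ[\Gamma]/(T-p),\qquad R_\QQ=R\otimes\QQ.
\]
It is a direct sum of copies of $\ZZ[1/p]$, one for each coset of $\langle T\rangle$. For $x$ in $R_\QQ$ and $g$ in $\Gamma$, let $x_g\in\QQ$ be the component of $gx$ in the summand containing $1$. Thus $x_{Tg}=px_g$. A \emph{line} of $x$ is a coset of $\langle T\rangle$ on which $g\mapsto x_g$ is non-zero. Each line is positive or negative, and we write $x\ge0$ if there is no negative line.

For $x$ in $R$, the number $\xi_g(x)$ is infinitely close to $x_g$ modulo $1$, as is clear for $x$ in $\Gamma$. It follows that $R\to\cZ$ is injective. We identify $R$ with the set of elements of finite weight.

Every finitely generated subgroup $\Gamma'$ containing $T$ has the form
\[
\Gamma'=\Delta_j\times\langle\sigma\rangle\times\langle S_1,\dots,S_J\rangle,\qquad\sigma^\kappa=T,
\]
with $S_1,\dots,S_J$ independent and $\kappa$ odd. Indeed, $T$ is not a square in $\Gamma$, whereas every torsion element is. We write $R'$ for the corresponding subring of $R$. Then $R$ is free over $R'$, and
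\[
R'_\QQ=K[\Delta_j][S_1^{\pm1},\dots,S_J^{\pm1}],\qquad K=\QQ(p^{1/\kappa}).
\]
If $j=0$, this is a Laurent polynomial ring over a field. The same holds for $R'_\QQ/(\delta_i+1)$ if $1\le i\le j$.

Reduction modulo $Q-1$ is denoted by a bar. It maps $R$ onto the limit ring $\bar R$ of $\bar\Gamma=\Gamma/\Gamma_1$, and $\bar d=2$.

\begin{lemma}\label{lem:bar}
\begin{enumerate}[(i)]
\item If $v\in\cZ$ has finite additive order and $\bar v\in\bar R$, then $v=0$.
\item Let $D$ be a unit of $R'_\QQ$ with $\Gamma'$ torsion-free, or a unit of $R_\QQ/(\delta_j+1)$ with $j\ge1$. If $\bar D=2$, then $D=2g$ with $g\in\Gamma_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $\bar R$ is torsion-free, $\bar v=0$, so $v$ is annihilated by $N/(Q-1)$. This number has no finite prime factor $\lambda$. Indeed, the order of $Q$ modulo $\lambda$ would divide $m$ and hence be $1$, which gives $\lambda\mid m$.

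(ii) We have $D=ag$ with $g\in\Gamma$ and $a$ in the span of $\Gamma_0$. As $\Gamma_1$ is uniquely divisible, the bar maps $\Gamma_0$ isomorphically onto its analog $\bar\Gamma_0$. From $\bar a\bar g=2$ we get $\bar g\in\bar\Gamma_0$, so we can assume $g\in\Gamma_1$. Then $\bar a=2$, and therefore $a=2$.
\end{proof}

Restricting to the subfields of degree $n/2^j$ gives another admissible sequence, which we call \emph{level $j$}. Its rings are $\cZ/(\delta_j-1)$ and $R/(\delta_j-1)$. Multiplication by $N_j=\sum_{\delta\in\Delta_j}\delta$ embeds them additively in $\cZ$ and $R$. An element of $R$ is \emph{essential} if it is non-zero at every level, that is, if no $N_j$ annihilates it.

\section{A Relation of Bounded Weight}\label{sec:relation}
The goal of this section is the following result.

\begin{proposition}\label{prop:relation}
There are essential elements $A$ and $B$ of $R$ with $Bd=A$.
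\end{proposition}

Choose $d'$ in $\cZ$ with $dd'=2$. By~\eqref{eq:bound}, both $u=d$ and $u=d'$ satisfy
\begin{equation}\label{eq:u}
\Phi(uy)\le2s(y)\quad\text{for all }y\in\cZ.
\end{equation}

\subsection{An Analytic Lemma}
The next lemma concerns a single degree $n$. The idea is that adding a shift of an element of weight $L$ to a random residue changes $\Phi$ by about $\sqrt L$. Keeping only the favorable shifts then gains more than~\eqref{eq:u} allows.

\begin{lemma}\label{lem:analytic}
There is a constant $L_0$ with the following property. Let $u$ satisfy~\eqref{eq:u}, and let $A\in\ZZ[G]$ be such that $L=w(Au)\ge L_0$ and $|A|\le L^{0.1}$. Call $B\in\ZZ[G]$ \emph{short} if $w(Bu)<L^{0.99}$. Then at least one of the following statements is false.
\begin{enumerate}[(a)]
\item No integer $1\le r\le L^{10}$ and no non-zero element $\pm g\pm h$ with $g,h\in G$ is short.
\item For every $U\subseteq G$ with $|U|\le L^2$, at most $|U|^2\log L$ quadruples in $U^4$ have a short signed sum $\pm g_1\pm g_2\pm g_3\pm g_4$.
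\item For every integer $1\le r\le L^{10}$, at most $\log L$ expressions $r\pm g$ or $r\pm g\pm h$ are short.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that all three hold. We write $\lesssim$ for an inequality up to a bounded power of $\log L$. Put $\theta_g=\xi_g(Au)$. Since $Au$ is a sum of $L$ signed powers of $p$, there is a set $U\subseteq G$ with $|U|\lesssim L$ and $\sum_{g\notin U}\|\theta_g\|\le L^{-9}$. Let
\[
\tau=L^{-0.98},\qquad\rho=L^{-1.35},\qquad\varepsilon=L^{-0.1}.
\]

\paragraph{A random residue.}
Let $y$ and $z$ in $\ZZ[G]$ have independent Poisson coefficients with means $\tau$ and $\rho$, respectively. We also view $z$ as a multiset. Write $A=A^+-A^-$ as the difference of its positive and negative parts, and put $x=u(y+A^-z)$. If $B$ is not short, then Lemma~\ref{lem:weight} gives
\begin{equation}\label{eq:decay}
\bigl|\E[\ee(Bx/N)\mid z]\bigr|=\exp\Bigl(-\tau\sum_g\bigl(1-\cos2\pi\xi_g(Bu)\bigr)\Bigr)\le\exp\bigl(-\Omega(L^{0.01})\bigr),
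\end{equation}
which is negligible. The following estimates therefore hold conditionally on any value of $z$. By (a) and the Erd\H os-Tur\'an inequality~\cite{KN}, each $\xi_g(x)$ is uniform up to discrepancy $O(L^{-10})$. Define
\[
W(x)=L^{-1/2}\sum_{g\in U}\bigl(\sin2\pi(\xi_g(x)+\theta_g)-\sin2\pi\xi_g(x)\bigr).
\]
We have $\E W^2\gg1$ by (a) and Lemma~\ref{lem:weight}, and $\E W^4\lesssim1$ by (b). Let $W^\flat$ be $\varepsilon W$ truncated to $[-1,1]$. Then
\begin{equation}\label{eq:corr}
\E[WW^\flat]\ge\varepsilon\,\E W^2-\varepsilon^3\,\E W^4\gg\varepsilon.
\end{equation}
Moreover, $W^\flat-\varepsilon W$ has $L^1$-norm $\lesssim\varepsilon^3$ and $L^2$-norm $\lesssim\varepsilon^2$.

\paragraph{Selecting shifts.}
Fix a sign and an integer $1\le a\le L^3$. Keep each point $g$ of $z$ independently with probability $\pi_g=(1\pm W^\flat(g^{-1}x))/2$, and call the result $z'$. We have
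\[
a(x+Auz')=u\cdot a\bigl(y+A^-(z-z')+A^+z'\bigr).
\]
The construction is $G$-invariant and $s(a)\lesssim1$. Hence, \eqref{eq:u} implies
\begin{equation}\label{eq:cost}
\E\,\psi\Bigl(a\xi_1(x)+a\sum_{g\in z'}\theta_g\Bigr)\lesssim\tau+\rho|A|\ll L^{-0.98}.
\end{equation}
Let $\psi^*$ be the Fej\'er mean of $\psi$ of degree $L^3$, and put $f_a(t)=\psi^*(at)$. Outside an event of probability $O((\rho|U|)^3)\lesssim L^{-1.05}$, at most two points of $z$ lie in $U$. Given such a $z$, the sum over $z'\cap U$ has at most four possible values. By the discrepancy bound and Koksma's inequality~\cite{KN}, we can thus drop the points outside $U$ and replace $\psi$ by $\psi^*$ in~\eqref{eq:cost}, with total error $O(L^{-1})$.

Write $\partial_gf(t)=f(t+\theta_g)-f(t)$, and expand in differences up to order two. The expansion is exact if at most two points lie in $U$, and the remainder has expectation $O((\rho|U|)^3)$. Let $\E_g$ and $\E_{g,h}$ denote expectations with $z$ replaced by $z+g$ and $z+g+h$, and set
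\[
\Lambda(f)=\E_1\Bigl[W^\flat(x)\sum_{g\in U}\partial_gf(\xi_g(x))\Bigr].
\]
The Mecke formula~\cite[Chapter 4]{LP}, $G$-invariance and~\eqref{eq:decay} yield
\[
\pm\rho\,\Lambda(f_a)\lesssim L^{-0.98}+\rho^2\sum_{g,h\in U}\bigl|\E_{g,h}[\pi_g\pi_h\,\partial_g\partial_hf_a(\xi_1(x))]\bigr|.
\]
In each summand, replacing $W^\flat$ by $\varepsilon W$ causes an error $\lesssim\varepsilon^3$. The frequencies of $f_a$ are $ar$ with $1\le|r|\le L^3$, and the coefficients are $O(1/|r|)$. By (a) and (c), the summand after this replacement is therefore $\lesssim L^{-1/2}$. Since $\rho^2|U|^2\varepsilon^3\lesssim L^{-1}$, we conclude that
\[
|\Lambda(f_a)|\lesssim L^{0.37}\quad\text{for }1\le a\le L^3.
\]

\paragraph{M\"obius inversion.}
As in Davenport~\cite{Dav}, consider $f=\sum_{a\le L^3}\mu(a)f_a/a$. With $\psi$ in place of $\psi^*$, this sum is $-\frac{p-1}{\pi}\sin2\pi t$ plus terms of frequency $r>L^3$ with coefficients $O(r^{-0.99})$. Also $\|\psi-\psi^*\|_2\ll L^{-3/2}$. Hence $f+\frac{p-1}{\pi}\sin2\pi t$ has $L^2$-norm $O(L^{-1.4})$ and variation $O(L^3)$, and by Koksma's inequality its image under $\Lambda$ is $O(1)$. It follows that
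\[
L^{1/2}\,\E_1[WW^\flat]=\Lambda(\sin2\pi t)\lesssim L^{0.37}.
\]
By~\eqref{eq:corr}, the left side is $\gg L^{0.4}$. This is a contradiction for large $L$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:relation}}
We return to the ultraproduct.

\begin{lemma}\label{lem:dichotomy}
Let $u$ satisfy~\eqref{eq:u}. The ideal $\fb=\{B\in R\mid Bu\in R\}$ contains an essential element or a non-zero integer multiple of $1-\delta_1$.
\end{lemma}
\begin{proof}
Suppose not. Then $u\notin R$. Fix a large finite $L_1\ge L_0$. Among all $A$ with $w(Au)\ge\max(L_1,|A|^{10})$, choose one for which $L=w(Au)$ is minimal. This is done for each member of the sequence, and $A=1$ is a candidate. By minimality,
\begin{equation}\label{eq:gap}
B\in\ZZ[\Gamma]\text{ and }w(Bu)<L\quad\Longrightarrow\quad B\in\fb.
\end{equation}
We obtain a contradiction by verifying (a), (b) and (c) of Lemma~\ref{lem:analytic}.

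A vanishing sum of at most four signed powers of $p$ cancels in pairs. A non-essential signed sum of four group elements thus has the form
\begin{equation}\label{eq:four}
g(1-\delta)-h(1-\delta'),\qquad\delta,\delta'\in\Delta.
\end{equation}
Likewise, a non-zero short $\pm g\pm h$ would give $1-\delta\in\fb$ for some $\delta\ne1$ in $\Delta$, and hence $1-\delta_1\in\fb$. This proves the second half of (a).

\paragraph{Case $L$ infinite.}
We claim that $w(rN_ju)=O(L^{0.99})$ is impossible for finite $j\ge0$ and any, possibly infinite, integer $1\le r\le L^{10}$. Among the sums of $2001$ distinct powers $p^i$ with $i<L^{0.005}$, two are congruent modulo $r$. Their difference $E$ lies in $\ZZ[\Gamma]$. It is essential, being a non-zero integer with $o(n)$ digits. Since $w(E/r)\ll L^{0.005}$, we would get $EN_j\in\fb$ from~\eqref{eq:gap}, and $EN_j$ is essential. This proves the claim, and $j=0$ completes (a).

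There is a single finite $j$ such that every signed sum $B$ of four group elements with $w(Bu)<L$ has the form~\eqref{eq:four} with $\delta,\delta'\in\Delta_j$. To see this, apply~\eqref{eq:four} to a $B$ for which the least such $j$ is largest. Statement (b) follows. For (c), suppose that $r+B$ and $r+B'$ are short, where $B$ and $B'$ have at most two terms. Then $B$ and $B'$ agree in $\ZZ[\Gamma/\Delta_j]$, and their common image is non-zero by the claim. This leaves a finite number of expressions.

\paragraph{Case $L$ finite.}
All short elements now lie in $\fb$, so (a) holds. The idempotent $(1-\delta_1)/2$ is non-zero in $(R/\fb)\otimes\QQ$, and $R$ has the cardinality of the continuum. Hence there is a ring homomorphism $\varphi\colon R/\fb\to\CC$ with $\varphi(\delta_1)=-1$. It is injective on $\Delta$.

A short element~\eqref{eq:four} satisfies $\varphi(g)(1-\varphi(\delta))=\varphi(h)(1-\varphi(\delta'))$. If $\varphi(g)\ne\varphi(h)$, then $g$ and $h$ leave at most two choices for $(\delta,\delta')$, because circles with different centers meet at most twice. Otherwise $\delta=\delta'$, and this element is determined by $g$ and $h\delta$. There are thus $O(|U|^2)$ quadruples in (b).

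If $r\pm g\pm h$ is non-essential, then $g=T^a\delta$ and $h=T^b\delta'$ with $r\pm p^a\pm p^b=0$. There are $O(1)$ possibilities for $(a,b)$. Applying $\varphi$ and intersecting two circles again leaves at most two choices for $(\delta,\delta')$. At most one element $r\pm g$ is short, for the same reason. So (b) and (c) hold if $L_1$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relation}]
If $Bd=A$, then $2B=Ad'$, so $A$ is essential if and only if $B$ is. Similarly, $Bd'=A$ gives $Ad=2B$. It is therefore enough to find an essential element of $\fb$ for $u=d$ or for $u=d'$. Suppose that there is none. Multiplication by $N_j$ shows that there is none at any level.

Put $E_j=(1-\delta_j)N_{j-1}$. Lemma~\ref{lem:dichotomy} at level $j-1$ shows that $rE_jd$ and $rE_jd'$ lie in $R$ for some $r\ge1$. As $E_j/2^j$ is the idempotent belonging to the factor $R_\QQ/(\delta_j+1)$ and $dd'=2$, the element $d$ defines a unit of this factor. Both parts of Lemma~\ref{lem:bar} then give
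\[
E_jd=2g_jE_j\quad\text{with }g_j\in\Gamma_1,\text{ for all }j\ge1.
\]

\paragraph{Case $g_j=g$ for all $j$.}
From $2^j-N_j=\sum_{i\le j}2^{j-i}E_i$ and Lemma~\ref{lem:bar}(i), we get $(\delta_j-1)(d-2g)=0$ for every finite $j$. By overspill, the same holds for an element $\delta$ of infinite order. Then $\delta-1$ is an essential element of $\fb$, a contradiction.

\paragraph{Case $g_j\ne g_{j+1}$ for some $j$.}
Pass to level $j-1$ and divide $d$ by $g_{j+1}$. We then have $E_1d=2gE_1$ and $E_2d=2E_2$ with $1\ne g\in\Gamma_1$. Let $\ell$ be a large power of two, $P=p^\ell$ and $\alpha=(P-1)/8$. Let $V$ be a $g$-invariant set of coset representatives for $\Delta_2$ in the subgroup of index $\ell$ of $G$. Cut each orbit of $g$ on $V$ into consecutive segments of length ten, one of which may be shorter. Let $i(h)\in\{0,\dots,9\}$ be the position of $h$ in its segment, and put
\[
x=\sum_{h\in V}h\Bigl((\alpha+10)N_2+(\alpha-10+i(h))E_2+(2\alpha-i(h))E_1\Bigr).
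\]
By~\eqref{eq:normal}, $d$ acts as $2$ on $\sum_hhN_2=N/(P-1)$. With $i=i(h)$ and $i'=i(g^{-1}h)$, the coefficients of $x$ and of $dx$ at $h,h\delta_2,h\delta_2^2,h\delta_2^3$ are
\[
(4\alpha,\,20-i,\,2i,\,20-i)\quad\text{and}\quad2\,(4\alpha+i-i',\,20-i,\,i+i',\,20-i).
\]
The first coefficient of $dx$ equals $P+1$ unless $i=0$, which happens for at most a fifth of all $h$. Hence $s(dx)\le n(p-1)/20+O(n/\ell)$. On the other hand, a quarter of the base-$P$ digits of $x+N/2$ are $P-1$, and the others are $(P-1)/2+O(1)$. Hence $\Phi(x+N/2)=n(p-1)/8+O(n/\ell)$. Since $(x+N/2,dx)\in M_-$, this contradicts~\eqref{eq:bound}.
\end{proof}

\section{The Degree Bound in the Limit}\label{sec:limit}
In this section, $M$ is one of $M_+$ and $M_-$. Define the ideal
\[
\fa=\fa(M)=\{y\in R\mid(x,y)\in M\text{ for some }x\in R\}.
\]
Let $H$ be the compact group dual to $R/\fa$, with its Haar measure. Its elements are the $\xi\in(\RR/\ZZ)^\Gamma$ such that $\sum a_g\xi_g=0$ whenever $\sum a_gg$ maps into $\fa$. If $\fa\cap\ZZ=0$, then each coordinate $\xi_g$ is uniformly distributed.

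\subsection{Moves}
A \emph{move} is a pair $(x,y)\in R^2$ with $y\ge0$ such that $(Bx,By)\in M$ for some non-zero-divisor $B$ of $R$. The first lemma shows that the factor $B$ is harmless. It is a finite version of the vanishing of entropy in~\cite{LSW}.

\begin{lemma}\label{lem:gcd}
If $B$ is a non-zero-divisor of $R$, then $\log\gcd(B,N)=o(n)$. Consequently, if $(Bx,By)\in M$, then for every $z\in\cZ$ there is an $a\in\cZ$ with $s(a)=o(n)$ and $(z+a)(x,y)\in M$.
\end{lemma}
\begin{proof}
Let $v$ be uniform in the kernel of $B$ on $\cZ$, which has $r=\gcd(B,N)$ elements. Let $B\in R'$ and $\varepsilon>0$, and let $F\subset\Gamma'$ represent a large box in $\Gamma'/\langle T\rangle$. The translates of $B$ supported in this box give at least $(1-\varepsilon)|F|$ independent relations between the $\xi_g(v)$ with $g\in F$. So the vector of these coordinates lies in a fixed closed subgroup of dimension at most $\varepsilon|F|$, which meets $O_F(p^{\varepsilon|F|\ell})$ grid cubes of side $p^{-\ell}$. For large $\ell$, the $|F|\ell$ digits of $v$ that specify the cube have entropy at most $2\varepsilon|F|\ell\log p$. The same holds for every cyclic shift of these positions, and Shearer's inequality~\cite{CGFS} gives $\log r\le2\varepsilon n\log p$.

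For the second claim, note that $\cZ^2/M\cong\cZ$, so $(rx,ry)\in M$. Choose $0\le a<r$ with $r\mid z+a$.
\end{proof}

Suppose that $\fa\cap\ZZ=0$. For $x$ in $R$, define a function on $H$ by
\[
\nabla_x(\xi)=\sum_{g\in\Gamma}\bigl(\psi(\xi_g+x_g)-\psi(\xi_g)\bigr).
\]
The terms have mean zero and $L^2$-norm $O(\|x_g\|^{1/2})$. Hence the series converges almost everywhere and in $L^2$, and $\E\nabla_x=0$. Along each coset of $\langle T\rangle$, the point $\xi$ is a two-sided string of digits, and $\nabla_x(\xi)$ is the change of the digit sum when $x$ is added. In particular, it is almost surely an integer congruent to $x$ modulo $p-1$.

\begin{lemma}\label{lem:move}
If $\fa\cap\ZZ=0$ and $(x,y)$ is a move, then $\nabla_x\le s(y)$ almost everywhere on $H$.
\end{lemma}
\begin{proof}
We first approximate $H$ by cheap elements of $M$. Let $y_0\in\ZZ[G]$ have independent Poisson coefficients with a fixed mean $\tau>0$. For $b\in\cZ$,
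\[
\chi(b):=\E\,\ee(by_0/N)=\exp\Bigl(-\tau\sum_g\bigl(1-\ee(\xi_g(b))\bigr)\Bigr).
\]
By Lemma~\ref{lem:weight}, this is infinitesimal if $b\notin R$, and it is $1+O(\tau w(b))$ if $b\in R$. For $M_+$, put $x_0=dy_0$, so that $\E\,\ee(ax_0/N)=\chi(ad)$. For $M_-$, condition on $|y_0|$ being even, and let $x_0$ be a random one of the two solutions of $dx_0=y_0$. Then $\E\,\ee(ax_0/N)$ vanishes for odd $a$. For $a=db$, it is infinitely close to $\chi(b)+\chi(b+N/2)$, and $N/2\notin R$. In both cases $(x_0,y_0)\in M$, we have $\E\,s(y_0)\ll\tau n$, and the limit law of $(\xi_g(x_0))_{g\in\Gamma}$ tends to the Haar measure of $H$ as $\tau\to0$.

If the lemma fails, then $\E[\pi\cdot(\nabla_x-s(y))]>0$ for a continuous function $\pi$ of finitely many coordinates with values in $[0,1]$. Fix a small $\rho>0$. Given $x_0$, select each $g\in G$ independently with probability $\rho\,\pi(\xi(g^{-1}x_0))$, and let $z$ be the sum of the selected elements. With $a$ as in Lemma~\ref{lem:gcd}, apply~\eqref{eq:bound} to
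\[
(x_0,y_0)+(z+a)(x,y)\in M.
\]
Choose a set $U$ of size $O(\log(1/\rho))$ with $\sum_{g\notin U}\|\xi_g(x)\|\le\rho^2$. Two points of $U$ are selected with probability at most $(\rho|U|)^2$. The points outside $U$ shift the coordinate $\xi_1$ by at most $\rho^2$, and $ax$ shifts all but $o(n)$ coordinates infinitesimally. These shifts cross the discontinuity of $\psi$ with limit probability $O(\rho^2|U|^2)$. Dividing by $n$, taking expectations, using invariance and letting $\tau\to0$, we obtain
\[
\rho\,\E[\pi\nabla_x]\le\rho\,\E[\pi]\,s(y)+O(\rho^2\log^2\rho).
\]
This is false for small $\rho$.
\end{proof}

The next two lemmas extract algebraic information from this inequality.

\begin{lemma}\label{lem:sign}
Suppose that $\fa\cap\ZZ=0$. Let $(x,y)$ be a move, let $g_1,\dots,g_t$ represent the lines of $x$, and let $V$ be the space of $v\in\RR^t$ with $\sum a_iv_i=0$ whenever $\sum a_ig_i\in\fa$.
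\begin{enumerate}[(i)]
\item If $x$ has a negative line, then $rg_i+r'g_j\in\fa$ for some $i\ne j$ and positive integers $r,r'$.
\item If $x\ge0$ and $V$ contains a vector with positive coordinates, then $s(x)\le s(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $\ell$, the projection of $H$ to the coordinates $T^{-\ell}g_i$ is a closed subgroup of a torus with Lie algebra $V$. With positive probability, these coordinates therefore equal $p^{-\ell}v$ with $v$ in any given non-empty bounded open subset of $V$. Let $\ell\to\infty$. On this event, the $i$-th line contributes $O(1)$ to $\nabla_x$ if $v_i$ and $v_i+x_{g_i}$ have the same sign. If $v_i>0>v_i+x_{g_i}$, then a run of $\ell-O(1)$ zeros turns into digits $p-1$, and the contribution is at least $(p-1)\ell-O(1)$.

(i) Let the first line be negative. No coordinate vanishes identically on $V$, and if the claim fails, then none is a negative multiple of $v_1$. Choose $v\in V$ with $v_1=0$ such that the coordinates not proportional to $v_1$ are large in absolute value, and perturb it to make $v_1$ slightly positive. Near this vector, $\nabla_x\ge(p-1)\ell-O(1)$, contrary to Lemma~\ref{lem:move}.

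(ii) If all $v_i$ are positive and small enough, then adding $x$ causes no carry, so $\nabla_x=s(x)$.
\end{proof}

\begin{lemma}\label{lem:integral}
Suppose that $\fa\cap\ZZ=0$, and let $r$ be a positive integer and $x\in R'$.
\begin{enumerate}[(i)]
\item If $(x,ry)$ is a move with $y\in R$ and $x\notin rR$, then $1+\gamma'\in\fa$ for some $\gamma'\in\Gamma'$.
\item If $(x,r(1+\gamma))\in M$ with $\gamma\in\Gamma'$, then the same conclusion holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We can assume $p\nmid r$. Put $C=x/r$, and choose representatives $g_i$ of the lines with $x_{g_i}\in\ZZ$. If $p^\ell\equiv1\pmod r$, then
\[
a_+=(r-1)p^{-\ell}+1\quad\text{and}\quad a_-=p^{-\ell}+r-1
\]
are multiples of $r$ in $\ZZ[1/p]$. Thus $(a_\pm C,a_\pm y)$ are moves, with $s(a_\pm y)\le r\,s(y)$. For $g=T^jg_i$, the number $(a_\pm C)_g$ is $O(p^j)$ if $j<0$, it is $\pm C_g+O(p^{j-\ell})$ modulo $1$ if $0\le j<\ell$, and it is an integer if $j\ge\ell$. By Lemma~\ref{lem:move}, the positive parts of
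\[
Y_\pm(\xi)=\sum_i\ \sum_{g=T^jg_i,\ 0\le j<\ell}\bigl(\psi(\xi_g\pm C_g)-\psi(\xi_g)\bigr)
\]
are bounded in $L^2$ as $\ell\to\infty$. Since $Y_-(-\xi)=-Y_+(\xi)$ almost everywhere, $Y_+$ is bounded in $L^2$.

Only the lines with $C_{g_i}\notin\ZZ$ contribute, and there is at least one. Among them, draw an arrow from $i$ to $i'$ if $bg_{i'}-T^jg_i\in\fa$ for some $j$ and some integer $b$ with a prime factor other than $p$. A cycle would put a non-zero integer in $\fa$, so some $i$ has no outgoing arrow. For $h=T^jg_i$ with $0\le j<\ell$, the Fourier coefficient of $Y_+$ at $\ee(\xi_h)$ is a fixed non-zero multiple of
\[
\sum_{(b,g)\,:\,bg-h\in\fa}\frac{\ee(bC_g)-1}{b},
\]
where each $|b|$ is a power of $p$. If some $b$ is negative, we are done. Otherwise, all terms have non-positive real part, and the term $(1,h)$ has real part at most $\cos(2\pi/r)-1$. Then $\ell$ distinct Fourier coefficients are bounded away from zero, contradicting Parseval's identity.

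(ii) If $x\notin rR$, apply (i). Otherwise, $(x/r,1+\gamma)\in M$ by Lemma~\ref{lem:bar}(i).
\end{proof}

For $M_+$, the congruence $d\equiv2\pmod{p-1}$ leads to a stronger conclusion.

\begin{lemma}\label{lem:forward}
Let $M=M_+$. Suppose that $1+\gamma\in\fa$ for some $\gamma\in\Gamma$, or that there is a move $(x,r)$ with $r$ a positive integer. Then $r'd\in R$ for some positive integer $r'$.
\end{lemma}
\begin{proof}
Assume that $\fa\cap\ZZ=0$. In the first case, let $x=d(1+\gamma)$. Then $\nabla_x\le2$ and $\nabla_x\equiv4\pmod{p-1}$. As $p>5$, this forces $\nabla_x<0$, although the mean is zero.

In the second case, Lemma~\ref{lem:integral}(i) and the first case give $D=x/r\in R$, and $(D,1)$ is a move. By Lemma~\ref{lem:gcd}, the order of $v=d-D$ is $e^{o(n)}$. Hence each of $\pm vN/(p-1)$ equals $va$ for some $a$ with $s(a)=o(n)$. All coordinates of $va$ are $\pm(2-D)/(p-1)$ modulo $1$, where $D$ is reduced modulo $p-1$, and $da=va+Da$ with $w(Da)=o(n)$. If this common value is neither $0$ nor $1/2$, then $\Phi(da)\gg n$ for one of the signs, contradicting~\eqref{eq:bound}. So $\nabla_D\equiv D\equiv2\pmod{(p-1)/2}$. Together with $\nabla_D\le1$ and $p>5$, this again forces $\nabla_D<0$.
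\end{proof}

\subsection{Denominators}
In this subsection, $\Gamma'$ is torsion-free, so that $R'_\QQ$ is a unique factorization domain. For number fields, the next lemma is contained in work of Perucca~\cite{Perucca}.

\begin{lemma}\label{lem:kummer}
Let $\mathcal O$ be a finitely generated domain of characteristic zero, and $\Lambda\subseteq\mathcal O^\times$ a finitely generated group with $-1\notin\Lambda$. There are an odd prime $\lambda$ and a homomorphism $\mathcal O\to\F_\lambda$ under which $\Lambda$ has an image of odd order.
\end{lemma}
\begin{proof}
Let $F$ be the field of fractions with $\sqrt{-1}$ adjoined. The group $\Lambda'$ of elements of $F^\times$ with a positive power in $\Lambda$ is finitely generated~\cite[Chapter 2, \S7]{Lang}. Write $\Lambda'=\mu\times\langle b_1,\dots,b_t\rangle$, with $\mu$ the roots of unity in $F$ and the $b_i$ independent. Since $\Lambda$ meets the $2$-part of $\mu$ trivially, there are an $e$ and a homomorphism $\chi\colon\Lambda'\to\mu_{2^e}$ that is trivial on $\Lambda$ and is the identity on this $2$-part.

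The only quadratic extension of $F$ in $F(\mu_{2^\infty})$ is generated by the square root of an element of $\mu$. So the $b_i$ are independent modulo squares in $F(\mu_{2^\infty})$. By Kummer theory, there is an automorphism over $F(\mu_{2^e})$ that raises $\mu_{2^{2e}}$ to the power $1+2^e$ and multiplies each $b_i^{1/2^e}$ by $\chi(b_i)$. By Chebotarev's theorem for schemes of finite type over $\ZZ$~\cite[Chapter 9]{Serre}, it is the Frobenius of a point with prime residue field $\F_\lambda$ lying over $\mathcal O[1/2]$. Then $o=(\lambda-1)/2^e$ is congruent to $1$ modulo $2^e$. For each $b\in\Lambda'$, the reduction of $b^o$ is $\chi(b)$ times an element of odd order, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:denominator}
Let $(A,B)\in M$ with non-zero $A,B\in R'$, and suppose that $A/B\notin R'_\QQ$. Then $\fa\cap\ZZ=0$ and $1+\gamma\in\fa$ for some $\gamma\in\Gamma'$.
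\end{lemma}
\begin{proof}
Write $A/B=x_0/y_0$ with $x_0,y_0\in R'$ coprime in $R'_\QQ$. Every $(x,y)\in M$ satisfies $Bx=Ay$. So $y_0$ divides every element of $\fa$ in $R_\QQ$, and $\fa\cap\ZZ=0$. Conversely, every $(x,y)\in R^2$ with $Bx=Ay$ satisfies $(Bx,By)\in M$.

\paragraph{Every irreducible factor $f$ of $y_0$ divides some $1+\gamma_f$.}
Suppose not. Apply Lemma~\ref{lem:kummer} to the image of $R'$ modulo $f$, with $x_0$ inverted. We obtain $\varphi\colon R'\to\F_\lambda$ with $\varphi(y_0)=0$, $\varphi(x_0)\ne0$ and $\varphi(\Gamma')$ of odd order. A sum of an odd number of terms $\{b/\lambda\}-1/2$ is non-zero. For a suitable $\epsilon=\pm1$, the mean $\beta$ of $\psi(b/\lambda)$ over $b\in\epsilon\varphi(x_0)\varphi(\Gamma')$ is therefore positive.

Let $F$ be a large box in $\Gamma'$. Order $G$ at random, and let $o(h)$ be the first element of $hF^{-1}$. Then $h/o(h)$ is uniform on $F$. For fixed $g\in\Gamma'$, the probability of $o(gh)=o(h)$ tends to $1$ as $F$ grows. Put $t_h=\epsilon\varphi(h/o(h))/\lambda\in\RR/\ZZ$, so that $t_{gh}=\varphi(g)t_h$ for most $h$. Define $z\in\cZ$ by giving $\xi_h(z)$ the same first digit as $t_h$, and correct it as in Lemma~\ref{lem:gcd}. Then $(x_0z,y_0z)\in M$. For an arbitrarily large proportion of all $h$, the coordinates $\xi_h(x_0z)$ and $\xi_h(y_0z)$ are arbitrarily close to $\varphi(x_0)t_h$ and $0$.

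Let $\ell$ be a power of two and $t=N/(p^\ell-1)$. By~\eqref{eq:normal}, we have $(2t,t)\in M_+$ and $(t,2t)\in M_-$. The coordinates of $t$ are the numbers $p^j/(p^\ell-1)$ with $0\le j<\ell$, which are positive and have mean $O(1/\ell)$. Add the appropriate pair to $(x_0z,y_0z)$. If $F$ is large in terms of $\ell$, the resulting $(x,y)\in M$ satisfies $\E\,s(y)=O(n/\ell)$ and $\E\,\Phi(x)=\beta n+O_\lambda(n/\ell)$. This contradicts~\eqref{eq:bound}.

\paragraph{Producing a single pair.}
By the first step, there is a product $y=r\prod_i(1+\gamma_i)$ with $r\ge1$ and $x=Ay/B\in R'$. Take one with as few factors as possible. There is at least one factor, and $1+\gamma_1$ does not divide $x$ in $R'_\QQ$. In particular, $\gamma_1\notin\Gamma_0$. For odd $j$, put $\Pi=\sum_{i<j}(-\gamma_1)^i$. Then $(\Pi x,\Pi y)$ is a move. On some coset of $\langle T,\gamma_1\rangle$, the alternating sum of the coefficients of $x$ is non-zero. For large $j$, this sum occurs with both signs as a coefficient of $\Pi x$.

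Lemma~\ref{lem:sign}(i) now gives $r_1+r_2\gamma\in\fa$ with $r_1,r_2\ge1$ and $\gamma\in\Gamma'$. An irreducible factor $f$ of $y_0$ divides both $r_1+r_2\gamma$ and $1+\gamma_f$. Comparing Newton polytopes, we find $\gamma^a\in\langle\gamma_f,T\rangle$ for some $a\ge1$. Taking absolute values at a complex zero of $f$ shows that $r_1/r_2$ is a power of $p$. We absorb it into $\gamma$ and apply Lemma~\ref{lem:integral}(ii).
\end{proof}

\section{Classifying Planar Monomials}\label{sec:class}
We will show that $d\in\Gamma+\Gamma$. Two observations are used in both subsections below.

First, suppose that $rd=rD$ with $D\in R_\QQ$ and $rD\in R$. Then $\bar D=2$ and $\fa(M_-)\otimes\QQ=DR_\QQ$, and every $(x,Dx)\in R^2$ with $Dx\ge0$ is a move for $M_-$. Moreover,
\begin{equation}\label{eq:finish}
DC=1+\gamma,\quad 0\le C\in R,\quad s(C)\le2\qquad\Longrightarrow\qquad d\in\Gamma+\Gamma.
\end{equation}
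Indeed, $2\bar C=1+\bar\gamma$ gives $2s(C)\equiv2\pmod{p-1}$. Hence $C\in\Gamma$, and $d=D$ by Lemma~\ref{lem:bar}(i).

Second, let $\gamma\notin\Gamma_0$ and $\Pi=\sum_{i<j}(-\gamma)^i$. If $C\in R_\QQ$ and $C\Pi\in R$, then $C\in R$, by division by a monic polynomial.

\subsection{The Torsion-Free Case}

\begin{proposition}\label{prop:free}
If $Bd=A$ with non-zero $A,B\in R'$ and $\Gamma'$ torsion-free, then $d\in\Gamma+\Gamma$.
\end{proposition}
\begin{proof}
Let $D=A/B$. If $D\notin R'_\QQ$, then Lemma~\ref{lem:denominator} for $M_+$ contradicts Lemma~\ref{lem:forward}. So $D\in R'_\QQ$, and some $(rD,r)$ is a move for $M_+$. By Lemma~\ref{lem:forward}, we have $rd=rD$ after enlarging $r$. If $D$ is a unit, then $d\in2\Gamma$ by Lemma~\ref{lem:bar}.

Suppose that $D$ is not a unit, and let $M=M_-$. By Lemma~\ref{lem:denominator}, $(1+\gamma)/D\in R'$ for some $\gamma\in\Gamma'$. Consider the group of all $g\in\Gamma'$ with $g\equiv\pm1\pmod D$. It meets $\langle\sigma\rangle$ trivially, and it has rank one because its elements are parallel to the Newton polytope of $D$. So it has a generator $\gamma_0\equiv-1$ of which $\gamma$ is a positive odd power. By the second observation, $C=(1+\gamma_0)/D$ lies in $R'$, and $(C,1+\gamma_0)$ is a move.

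Choose the basis of $\Gamma'$ so that $\gamma_0=\sigma^aS_1^b$ with $b>0$. Up to monomial factors, $D$ and $C$ are polynomials in $S_1$ over $K$, and $\deg C<b$. If $C$ had a negative line, then by Lemma~\ref{lem:sign}(i), $D$ would divide some $r_1+r_2g$ with $r_1,r_2\ge1$, $g\in\langle\sigma\rangle S_1^i$ and $|i|<b$. Here $i\ne0$, as $D$ is not a unit. Evaluating at a zero of $D$ shows that $r_1/r_2$ is a power of $p$. Then some $T^jg$ is congruent to $-1$, contrary to the choice of $\gamma_0$. Hence $C\ge0$.

Define $\varphi\colon R'_\QQ\to\CC$ by $\varphi(\sigma)=p^{1/\kappa}$, $\varphi(S_1)=p^{-a/(\kappa b)}e^{\pi i/b}$, and $\varphi(S_j)=1$ for $j>1$. The terms of $C$ are mapped into an open half-plane, so $\varphi(C)\ne0$. As $\varphi(1+\gamma_0)=0$, we get $\varphi(D)=0$, and $\varphi$ vanishes on $\fa\cap R'$. The representatives $g_i$ of the lines of $C$ are mapped into an open half-plane as well. For a suitable $\omega\in\CC$, the vector $(\operatorname{Re}\omega\varphi(g_i))_i$ is thus a positive vector in the space $V$ of Lemma~\ref{lem:sign}. It follows that $s(C)\le2$, and~\eqref{eq:finish} applies.
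\end{proof}

\subsection{Lifting to a Quadratic Extension}
Induction through quadratic extensions was proposed in~\cite{CL} and carried out in~\cite{BB} for the exponent $2$. We need it for the other Dembowski-Ostrom exponents too.

\begin{proposition}\label{prop:lift}
If $d$ is a sum of two group elements at level $1$, then $d\in\Gamma+\Gamma$.
\end{proposition}
\begin{proof}
Write $\delta=\delta_1$. By~\eqref{eq:normal}, both group elements can be taken in $\Gamma_1$. After dividing by one of them, $d\equiv1+S\pmod{\delta-1}$ with $S\in\Gamma_1$. If $S=1$, we are done by Theorem~\ref{thm:BB}(ii). So let $S\ne1$, which implies $S\notin\Gamma_0$.

Since $(1+\delta)d=(1+\delta)(1+S)$, Lemma~\ref{lem:forward} gives $rd=rD$ with $D\in R_\QQ$ and $D\equiv1+S\pmod{\delta-1}$. Let $M=M_-$. The ideal $\fa$ vanishes in $R_\QQ/(\delta-1,1+S)$, so $\fa\cap\ZZ=0$. Apply Lemma~\ref{lem:sign}(i) to the move
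\[
\bigl((1+\delta)(1-S+S^2),\ (1+\delta)(1+S^3)\bigr).
\]
We obtain $r_1+r_2\gamma\in\fa$ with $\gamma\in\langle T,\delta,S\rangle$, and reduction modulo $(\delta-1,1+S)$ shows that $r_1/r_2$ is a power of $p$. By Lemma~\ref{lem:integral}(ii), $DC_1=1+\gamma'$ for some $C_1\in R$ and $\gamma'\in\Gamma$. The same reduction shows that $\gamma'\in S^j\langle\delta\rangle$ with $j$ odd. We can assume $j>0$ and, replacing $S$ by $\delta S$ if necessary, $\gamma'=S^j$. With $\Pi=(1+S^j)/(1+S)$, we then have $C_1\equiv\Pi\pmod{\delta-1}$.

Now work modulo $\delta+1$, in a Laurent polynomial ring over a number field. There, $C_1$ divides $1+S^j$ and is congruent to $\Pi$ modulo $2$. Choose the variables so that $S\in\Gamma_0S_1^b$ with $b>0$. Then $C_1$ is a constant times a monomial times a monic divisor $f(S_1)$ of the separable polynomial $1+S^j$. The roots of this polynomial are units at a prime above $2$ of its splitting field. Reducing modulo that prime, we see that the monomial is trivial, that $\deg f=\deg\Pi$, and that $f$ and $\Pi$ have proportional reductions. At each root of $1+S$, the value of $\Pi$ is the odd number $j$. So $f$ is coprime to $1+S$, and hence proportional to $\Pi$.

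Combining the two congruences gives $C_1=C\Pi$, where $C$ is a unit of $R_\QQ$ in the span of $\Gamma_0$. By the second observation $C\in R$, and $DC=1+S$. Thus $\fa\subseteq(1+S)R_\QQ$ contains no non-zero element of the span of $\Gamma_0$. For the move $(C,1+S)$, the two parts of Lemma~\ref{lem:sign} give $C\ge0$ and $s(C)\le2$. The result follows from~\eqref{eq:finish}.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the criterion of Coulter and Matthews, it suffices to show that every planar exponent is a sum of two powers of $p$. If no integer $c$ has this property, then there is an admissible sequence in which no exponent is of that form. By Proposition~\ref{prop:relation}, $Bd=A$ with essential $A$ and $B$. They are supported on a finitely generated group $\Gamma'$, whose torsion subgroup is some $\Delta_j$. At level $j$, they are non-zero and supported on the torsion-free group $\Gamma'/\Delta_j$. By Proposition~\ref{prop:free}, $d$ is a sum of two group elements at that level. Applying Proposition~\ref{prop:lift} $j$ times gives $d\in\Gamma+\Gamma$. Hence infinitely many exponents in the sequence are sums of two powers of $p$, a contradiction.
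\end{proof}

\section{The Remaining Degrees}\label{sec:open}
Both hypotheses on $n$ enter through Lemma~\ref{lem:bar}. They ensure that the subfield of degree $2^k$, where the classification is known, distinguishes all exponents that are bounded rational expressions in the elements of $\Gamma_0$. This fails when $n$ has a small odd prime factor $\ell$, because the subfield cannot tell $p^{n/\ell}$ from $1$. It also fails when the $2$-part of $n$ is small. For odd $n$, for instance, our method does not exclude exponents such as $a+bp^{(n+1)/2}$ with fixed integers $a$ and $b$. Ruling out algebraic families of this kind without the help of a subfield appears to be the main obstacle to proving Conjecture~\ref{con:do} for all large $n$. The restriction $p>5$ is needed in Theorem~\ref{thm:BB} and in Lemma~\ref{lem:forward}.

\end{document}
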